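# A Hörmander theorem for randomly switched ordinary differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the process that switches at random between finitely many smooth vector fields on a compact forward-invariant set. Benaïm and Tough conjectured that Hörmander's bracket condition makes the stationary density $C^k$ once the switching is fast enough. They proved this when the fields and their first brackets already span. We prove the conjecture in a stronger form. The bracket condition need only hold somewhere on each forward orbit of the averaged field, the rates may depend on position, and rates of order $k+1$ suffice. When the bracket condition holds everywhere, we give an explicit threshold with an optimal constant that does not depend on the length of the brackets. For two fields, and for generic families, we obtain a finer dynamical threshold in every dimension.

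## 1. Introduction

### 1.1 Setting

Let $N$ be a $d$-dimensional Riemannian manifold without boundary, for example $\mathbb R^d$. Let $v_1,\dots,v_m$, $m\ge2$, be smooth vector fields with flows $\varphi_i^t$. Let $M\subset N$ be nonempty, compact and forward invariant under every flow. Let $Q(x)=(q_{ij}(x))$ be an irreducible rate matrix depending smoothly on $x$.

The switched process on $M\times\{1,\dots,m\}$ has generator
$$f\mapsto v_if_i+\sum_jq_{ij}f_j .$$
A *stationary measure* is an invariant probability measure $\mu=(\mu_i)$. It solves
$$\operatorname{div}(v_i\mu_i)=\sum_jq_{ji}\mu_j \tag{1}$$
in the sense of distributions on $N$. We say that $\mu$ *is $C^k$* if each $\mu_i$ has a density in $C^k(N)$. The densities then vanish on $\partial M$ together with their derivatives up to order $k$.

Let $\mathcal H$ be the open set of points where the $v_i$ and their iterated Lie brackets span the tangent space. This spanning property is the *weak Hörmander condition*.

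### 1.2 Previous results

If $\mathcal H$ contains an accessible point, the stationary measure is unique and absolutely continuous (Bakhtin–Hurth [1]; Benaïm–Le Borgne–Malrieu–Zitt [6]). The density need not be smooth, because contraction during long waits between switches creates singularities. Bakhtin, Hurth and Mattingly [4] analysed dimension one. Bakhtin, Hurth, Lawley and Mattingly proved smoothness for certain transverse pairs on $\mathbb T^2$ [2], and studied boundedness for a pair of linear fields in the plane [3].

The best general result is due to Benaïm and Tough [7, Theorem 2.8]; see also [8, §4.4]. Let $\pi$ be the invariant law of $Q$ and let $\bar v=\sum_i\pi_iv_i$ be the averaged field, with flow $\bar\varphi^t$. They take $Q$ constant and assume that $\mathcal H$ contains an accessible point. They also assume that the fields $v_i$ and their *first* brackets $[v_i,v_j]$ span at every point of the attractor $K^Q=\bigcap_{t\ge0}\bar\varphi^t(M)$. They conclude that the stationary measure for the rates $\lambda Q$ is $C^k$ when $\lambda\ge\Lambda_k(Q)$, with $\Lambda_k$ locally bounded.

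Their bracket hypothesis forces $d\le m(m+1)/2$, so for two fields it cannot hold in dimension above three.

> **Conjecture** ([7, Conjecture 2.9]). In this theorem the first-bracket condition can be replaced by $K^Q\subset\mathcal H$.

Explicit thresholds for $C^k$ regularity in dimension $d\geq2$ are known for two transverse fields on $\mathbb T^2$ (Benaïm–Tough [8, §4.3]) and for two affine fields on $\mathbb R^d$ with the same stable linear part (Benaïm–Bichard [5]).

### 1.3 New results

Let $\pi(x)$ be the invariant law of $Q(x)$, and put $\bar v(x)=\sum_i\pi_i(x)v_i(x)$. Throughout, $k\ge0$ is an integer. None of our three theorems assumes accessibility.

**Theorem A.** *Assume that*

**(E)** *no forward orbit of $\bar v$ is entirely contained in $M\setminus\mathcal H$.*

*Then there is $C<\infty$ such that, for all $k$ and all $\lambda\ge C(k+1)$, every stationary measure for the rates $\lambda Q$ is $C^k$. The same $C$ works for all $Q'$ with $\sup_M(|Q'-Q|+|\nabla Q'-\nabla Q|)$ sufficiently small.*

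This proves the conjecture. Indeed, a forward orbit contained in the compact set $M\setminus\mathcal H$ has a nonempty $\omega$-limit set in $K^Q\setminus\mathcal H$, so $K^Q\subset\mathcal H$ implies (E). The last sentence of the theorem gives local boundedness of the threshold.

For the explicit bound, define
$$L=\max_i\ \sup_{x\in M,\ e\in T_xN,\ |e|=1}|\langle\nabla_ev_i,e\rangle|,\qquad c_Q=\tfrac12\max_i\sup_M|v_i\log\pi_i|,$$
$$\gamma=\min_{x\in M}\ \min\Big\{\tfrac12\sum_{i\ne j}\pi_iq_{ij}(f_i-f_j)^2\ :\ \sum_i\pi_if_i^2=1,\ \ f_j=0\text{ for some }j\Big\}.$$
Irreducibility gives $\gamma>0$. For constant rates $c_Q=0$, and if also $m=2$ then $\gamma=\min(q_{12},q_{21})$.

**Theorem B.** *If $M\subset\mathcal H$ and $\gamma>(k+d)L+c_Q$, then every stationary measure is $C^k$.*

This bound involves only first derivatives of the fields. It does not depend on how long the spanning brackets are or how nearly dependent they are.

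For the finer threshold, let $J_i^t=|\det D\varphi_i^t|$ and
$$\kappa_i(k)=\lim_{t\to\infty}\frac1t\log\sup_{x\in M}\frac{\|D\varphi_i^t(x)^{-1}\|^k}{J_i^t(x)} .$$
The limit exists by subadditivity. Its negative is the $k$-expansion volume rate of [8].

**Theorem C.** *Let $Q$ be constant and put $q_i=-q_{ii}$. Suppose that, whenever $i\ne j$ and $q_{ij}>0$, the pair $\{v_i,v_j\}$ satisfies the weak Hörmander condition on $M$. If $q_i>\kappa_i(k)$ for all $i$, then every stationary measure is $C^k$.*

For $m=2$ the bracket hypothesis is just $M\subset\mathcal H$. For any $m$ it is a generic condition on the fields, by Lobry's theorem [13]. Theorem C contains the regularity theorem of [5], and extends thresholds of the kind found in [5, 8] to nonlinear systems in all dimensions. If the derivatives of the flows and their inverses grow subexponentially, it gives $C^\infty$ densities at all rates.

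For analytic fields we get a characterisation.

**Corollary D.** *Let $N$ be connected and real analytic, let the $v_i$ be real analytic, and suppose $\mathcal H\neq\emptyset$. The following are equivalent:*

1. *$M\subset\mathcal H$.*
2. *From every point of $M$, some concatenation of the flows reaches $\mathcal H$.*
3. *For every $k$ and all sufficiently large $\lambda$, every stationary measure for $\lambda Q$ is $C^k$.*
4. *For some $\lambda>0$, every stationary measure for $\lambda Q$ is absolutely continuous.*

Section 7 shows that the linear growth in Theorem A, the factor $k+d$ in Theorem B and the strict inequality in Theorem C cannot be improved in general. It also shows that (E) cannot be dropped, even if $\mathcal H$ contains an accessible point.

### 1.4 Method

We start from the idea of [3]. Where the switching times move the endpoint in all directions, one changes variables from times to space. The remaining switching histories are not regularised, but only shown to contribute little.

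With long brackets, the derivatives of the cutoff separating the two kinds of history are hard to control. We avoid estimating them by measuring the degenerate part only in $L^2$ or in total variation. This yields a compensated compactness inequality: inside $\mathcal H$, a high-frequency oscillation cannot be shared by all $m$ states. Switching therefore damps it at rate at least $\gamma$, while transport amplifies it in $H^s$ at rate at most $(|s|+d/2)L$.

The $T^*T$ argument and the link between brackets and non-flat Jacobians in Section 3 follow ideas of Christ, Nagel, Stein and Wainger [9]. Defect measures are used in the manner of Tartar and Gérard [10]. Section 6 uses a measure-theoretic version of Krener's argument [12] and a variant of the "smoothing plus small" decomposition of [8].

## 2. Preliminaries

Theorems A–C involve only a neighbourhood of $M$. Double a compact smooth neighbourhood of $M$ and extend the metric, the fields and $Q$ without changing them near $M$. In the proofs of these theorems we may therefore assume that **$N$ is a closed manifold**. Unmarked norms and inner products of functions are those of $L^2(N)$.

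Let $P=(1-\Delta)^{1/2}$, and let $\Psi^r$ denote the classical pseudodifferential operators of order $r$. We use the usual symbol calculus and the following standard facts; see [15, 16].

* **(F1)** $P^s\in\Psi^s$, with principal symbol $|\xi|^s$.
* **(F2)** If $B\in\Psi^0$ has principal symbol $b$ and $z_n\rightharpoonup0$ in $L^2$, then $\limsup\|Bz_n\|\le\sup|b|\,\limsup\|z_n\|$.
* **(F3)** For fixed $1<p<\infty$, the spaces $H^{s,p}=P^{-s}L^p$ form a complex interpolation scale. They equal $W^{s,p}$ for integers $s\ge0$, and embed in $C^k$ when $s>k+d/p$.
* **(F4)** If $D$ is smooth on an open subset of $\mathbb R^n$, then all derivatives of $D$ vanish at almost every point of $\{D=0\}$.

For (F4), note that $\{D=0,\ \nabla D\ne0\}$ is a hypersurface, and iterate.

The next lemma is the change of variables from switching times to space.

**Lemma 1.** *Let $\Omega\subset\mathbb R^n$ be open, and let $\Phi:\Omega\times N\to N$ and $a:\Omega\times N\to\mathbb R$ be smooth, with $\sup_x|a(\cdot,x)|\in L^1(\Omega)$. Suppose that for every $x$, the differential $\partial_t\Phi(t,x)$ is onto for almost every $t$ with $a(t,x)\neq0$. Put*
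$$Tf(x)=\int_\Omega a(t,x)f(\Phi(t,x))\,dt .$$

*(a) As an operator on $C(N)$, $T$ is a norm limit of operators with smooth kernels.*

*(b) If $\Omega$ is bounded, $a$ is bounded, and the maps $\Phi(t,\cdot)$ are diffeomorphisms with uniformly bounded inverse Jacobians, then $T$ is compact on $L^2(N)$.*

*Proof.* Let $\mathcal O\subset\Omega\times N$ be the open set where $\partial_t\Phi$ is onto. Choose $\zeta_l\in C_c^\infty(\mathcal O)$ with $0\le\zeta_l\uparrow\mathbf 1_{\mathcal O}$. Define $T_l$ like $T$, with $a\zeta_l$ in place of $a$.

Near each point of $\mathcal O$ we can split $t=(t',t'')$, with $t'\in\mathbb R^d$, so that $(t,x)\mapsto(\Phi(t,x),t'',x)$ is a local diffeomorphism. A finite partition of unity and the substitution $y=\Phi(t,x)$ show that $T_l$ has a smooth kernel.

The continuous functions $x\mapsto\int|a|(1-\zeta_l)\,dt$ decrease pointwise to $0$. By Dini's theorem their suprema $e_l$ tend to $0$. This proves (a). By Cauchy–Schwarz,
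$$|(T-T_l)f(x)|^2\le e_l\int_\Omega|a(t,x)|\,|f(\Phi(t,x))|^2\,dt .$$
Under the assumptions of (b), integration in $x$ gives $\|T-T_l\|^2\le Ce_l$. Each $T_l$ is compact, so $T$ is compact. ∎

## 3. Compensated compactness

The operators $U_i(t)f=(J_i^t)^{1/2}\,f\circ\varphi_i^t$ form a unitary group on $L^2(N)$. Its generator is the skew-adjoint operator
$$X_i=v_i+\tfrac12\operatorname{div}v_i,$$
with domain $\{f\in L^2:X_if\in L^2\}$. The average
$$A_i=\frac1{2\varepsilon}\int_{-\varepsilon}^\varepsilon U_i(t)\,dt$$
is a self-adjoint contraction, and
$$\|A_if-f\|\le\varepsilon\|X_if\| .\tag{2}$$

**Lemma 2.** *Let $\chi\in C_c^\infty(\mathcal H)$ be real, and let $(i_1,\dots,i_n)$ be a word containing each of the letters $1,\dots,m$. For all sufficiently small $\varepsilon$, the operator $T=A_{i_1}\cdots A_{i_n}\chi$ is compact on $L^2(N)$.*

*Proof.* Since $T^*T$ is self-adjoint, it suffices to prove that $(T^*T)^r$ is compact for some $r\geq1$.

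This operator has the integral form in Lemma 1, with $\Omega=(-\varepsilon,\varepsilon)^{2nr}$ and $a(t,x)=0$ for $x\notin\operatorname{supp}\chi$. The bounds required in Lemma 1(b) hold. The map $\Phi(t,\cdot)$ is a composition of flows along a word made of $2r$ blocks, each containing every letter. That word contains every word of length at most $2r$ as a subsequence. It remains to check that $\partial_t\Phi$ is onto almost everywhere.

Let $Y$ be an iterated bracket of length $\ell$. The corresponding iterated group commutator $C_Y(\tau)$ is a finite composition of maps $\varphi_i^{\pm\tau}$. In a chart it satisfies the classical formula [14]
$$C_Y(\tau)(x)=x+\tau^\ell Y(x)+\tau^{\ell+1}R(\tau,x),\qquad R\text{ smooth}.$$

Fix $x_0\in\operatorname{supp}\chi$. Choose brackets $Y_1,\dots,Y_d$, of lengths $\ell_1,\dots,\ell_d$, that are independent at $x_0$. Put
$$F(\tau)=C_{Y_d}(\tau_d)\circ\dots\circ C_{Y_1}(\tau_1)(x_0).$$
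Then $\partial_{\tau_j}F=\tau_j^{\ell_j-1}\big(\ell_jY_j(x_0)+O(|\tau|)\big)$. Hence
$$\det DF(\tau)=\big(c+O(|\tau|)\big)\prod_j\tau_j^{\ell_j-1},\qquad c\ne0 .$$
In particular, $\det DF$ does not vanish to infinite order at $0$.

By compactness of $\operatorname{supp}\chi$, the number of flows in $F$ can be bounded independently of $x_0$. Fix $r$ with $2r$ at least this bound. Setting the unused times to zero gives $F(\tau)=\Phi(B\tau,x_0)$ for a linear map $B:\mathbb R^d\to\mathbb R^{2nr}$.

In a chart at $x_0$, define $D(t,x)=\det(\partial_t\Phi(t,x)B)$. Since $D(B\tau,x_0)=\det DF(\tau)$, some derivative $\partial_t^\alpha D$ is nonzero at $(0,x_0)$. It remains nonzero on $(-\varepsilon_0,\varepsilon_0)^{2nr}\times O$, for some $\varepsilon_0>0$ and some neighbourhood $O$ of $x_0$. By (F4), for every $x\in O$ we have $D(t,x)\neq0$ for almost every $t$ in this cube.

Cover $\operatorname{supp}\chi$ by finitely many such sets $O$, and take $\varepsilon$ smaller than the corresponding numbers $\varepsilon_0$. Lemma 1(b) now applies. ∎

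For a real symmetric $m\times m$ matrix $S$, let $\operatorname{top}(S)$ be its largest eigenvalue. Let $S^{(j)}$ be $S$ with row and column $j$ deleted, and put
$$\operatorname{top}_0(S)=\max_j\operatorname{top}(S^{(j)}).$$

**Lemma 3.** *Let $y^n\rightharpoonup0$ in $L^2(N;\mathbb R^m)$, with $X_iy_i^n$ bounded in $L^2$ for each $i$. Suppose that $y_i^ny_j^n\,dx$ converges weakly to a measure $\nu_{ij}$ for all $i,j$. Put $\nu=\sum_i\nu_{ii}$, and write $\nu_{ij}=G_{ij}\nu$, so that $G$ is $\nu$-a.e. positive semidefinite with trace one.*

*Then for $\nu$-almost every $x\in\mathcal H$,*
$$\operatorname{tr}(SG(x))\le\operatorname{top}_0(S)$$
*for all symmetric matrices $S$ with nonnegative off-diagonal entries.*

*Proof.* By continuity and separability, it suffices to treat one fixed $S$. Adding a multiple of the identity changes both sides equally, so assume that all entries of $S$ are nonnegative. By Perron–Frobenius, $\sigma:=\operatorname{top}_0(S)=\max_j\|S^{(j)}\|$.

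Take a real $\chi\in C_c^\infty(\mathcal H)$ and put $z=z^n=\chi y^n$. Fix an even integer $r\ge2$. Let $\mathcal T$ be the self-adjoint operator on $L^2(N;\mathbb R^m)$ with entries $S_{ij}A_iA_j$. Then
$$\langle\mathcal T^rz,z\rangle=\sum_{i_0,\dots,i_r}S_{i_0i_1}\cdots S_{i_{r-1}i_r}\,\big\langle A_{i_0}A_{i_1}^2\cdots A_{i_{r-1}}^2A_{i_r}z_{i_r},\,z_{i_0}\big\rangle .$$

For small $\varepsilon$, Lemma 2 shows that each term whose word contains every letter tends to $0$ as $n\to\infty$. The terms whose words omit the letter $j$ contribute at most
$$\sum_{i,i'\ne j}\big((S^{(j)})^r\big)_{ii'}\|z_i\|\|z_{i'}\|\le\sigma^r\|z\|^2 .$$
Thus $\langle\mathcal T^rz,z\rangle\le m\sigma^r\|z\|^2+o(1)$.

Jensen's inequality for the spectral measure of $\mathcal T$ gives $|\langle\mathcal Tz,z\rangle|^r\le\|z\|^{2r-2}\langle\mathcal T^rz,z\rangle$. Therefore
$$\limsup_n\,\langle\mathcal Tz,z\rangle\le m^{1/r}\sigma\int\chi^2\,d\nu .$$

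The sequences $X_iz_i$ are bounded in $L^2$. By (2),
$$\langle\mathcal Tz,z\rangle=\sum_{i,j}S_{ij}\langle z_i,z_j\rangle+O(\varepsilon),$$
uniformly in $n$. Let $n\to\infty$, then $\varepsilon\to0$, then $r\to\infty$. We obtain
$$\int\chi^2\operatorname{tr}(SG)\,d\nu\le\sigma\int\chi^2\,d\nu .$$
Since $\chi$ is arbitrary, the lemma follows. ∎

## 4. A regularity criterion

Put $\tilde q_{ij}=q_{ji}\sqrt{\pi_j/\pi_i}$. From now on, $S(x)$ denotes the symmetric part of the matrix $(\tilde q_{ij}(x))$. Its off-diagonal entries are nonnegative. If $y_i=\sqrt{\pi_i}\,f_i$, then
$$y^{\mathsf T}Sy=-\tfrac12\sum_{i\ne j}\pi_iq_{ij}(f_i-f_j)^2 .$$
Consequently
$$S\le0,\qquad S\sqrt\pi=0,\qquad\operatorname{top}_0(S)\le-\gamma\quad\text{on }M.\tag{3}$$

**Proposition 4.** *Let $g\in C^\infty(N)$ be real and let $\Gamma=\operatorname{diag}(v_1g,\dots,v_mg)$. Suppose that, for some $\eta>(k+d)L+c_Q$,*
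$$\operatorname{top}_0(S+\Gamma)\le-\eta\ \text{ on }M\cap\mathcal H,\qquad\operatorname{top}(S+\Gamma)\le-\eta\ \text{ on }M\setminus\mathcal H .$$
*Then every stationary measure is $C^k$.*

*Proof.* Put $h_i=e^g\mu_i/\sqrt{\pi_i}$. Equation (1) becomes
$$X_ih_i+c_ih_i=(v_ig)h_i+\sum_j\tilde q_{ij}h_j,\qquad c_i=\tfrac12\operatorname{div}v_i+\tfrac12v_i\log\pi_i .\tag{4}$$
On $M$ we have $|c_i|\le dL/2+c_Q$. Choose $s_*>k+d/2$ with
$$\eta>s_*L+dL/2+c_Q .\tag{5}$$

We will prove that
$$h\in H^{s-1}\ \Longrightarrow\ h\in H^s\qquad\text{whenever }-s_*\le s-1\text{ and }s\le s_* .\tag{6}$$
This suffices. Since $h$ is a measure, $h\in H^{-s_*}$. As $2s_*>1$, finitely many applications of (6), the last with $s=s_*$, give $h\in H^{s_*}\subset C^k$.

*Step 1: regularisation.* Assume $h\in H^{s-1}$. For $0<\varepsilon\le1$ put
$$f=P^sh\in H^{-1},\qquad\Lambda=(1+\varepsilon P)^{-1},\qquad\Theta=\varepsilon P\Lambda,\qquad u=u^\varepsilon=\Lambda f\in L^2 .$$
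The operators $\Lambda$ and $\Theta$ are functions of $P$, with $0\le\Lambda,\Theta\le1$. In particular, $u^\varepsilon$ is bounded in $H^{-1}$. We write $\equiv$ for equality up to a term that is bounded in $L^2$ uniformly in $\varepsilon$.

For $D\in\Psi^r$ let $\delta(D)=P^{-1}[P,D]\in\Psi^{r-1}$. Substituting $f_i=(1+\varepsilon P)u_i$ gives the exact identity
$$\Lambda Df_i=Du_i-\Theta\,\delta(D)u_i .\tag{7}$$
So $\Lambda Df_i\equiv Du_i$ whenever $D\in\Psi^0$. For a smooth function $a$ we have $[P^s,a]h_i\in L^2$, and hence
$$\Lambda P^s(ah_i)\equiv au_i .\tag{8}$$

Let $B_i=\delta(X_i)\in\Psi^0$. Computing in normal coordinates, its principal symbol is
$$b_i(x,\xi)=|\xi|^{-1}\{|\xi|,\xi(v_i)\}=\langle\nabla_ev_i,e\rangle,\qquad e=\xi^\sharp/|\xi| .$$
Thus $|b_i|\le L$ over $M$. By (F1) and the symbol calculus, $[P^s,X_i]P^{-s}-sB_i\in\Psi^{-1}$. Together with (7), this gives
$$\Lambda P^sX_ih_i\equiv\Lambda(X_i+sB_i)f_i\equiv X_iu_i+(s-\Theta)B_iu_i .$$
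Applying $\Lambda P^s$ to (4), we obtain
$$X_iu_i+(s-\Theta)B_iu_i+c_iu_i\equiv(v_ig)u_i+\sum_j\tilde q_{ij}u_j .\tag{9}$$

*Step 2: the defect measure.* Suppose $h\notin H^s$. Then $\|u^\varepsilon\|\to\infty$ as $\varepsilon\to0$, by monotone convergence in an eigenbasis of $P$. Take $\varepsilon_n\to0$ and put $y^n=u^{\varepsilon_n}/\|u^{\varepsilon_n}\|$.

These real functions have norm one and tend to $0$ in $H^{-1}$, so $y^n\rightharpoonup0$. They satisfy (9) with an error tending to $0$ in $L^2$. In particular, $X_iy_i^n$ is bounded in $L^2$.

Pass to a subsequence along which the measures $\nu_{ij}=G_{ij}\nu$ of Lemma 3 exist. Then $\nu$ is a probability measure. If a smooth function $a$ vanishes near $M$, then $ah_i=0$, so $ay_i^n\to0$ by (8). Thus $\nu$ is supported in $M$.

*Step 3: the energy identity.* Pair the equation for $y_i^n$ with $y_i^n$ and sum over $i$. The terms $\langle X_iy^n_i,y^n_i\rangle$ vanish by skew-adjointness. Hence
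$$\sum_i\langle(s-\Theta)B_iy_i^n,y_i^n\rangle+\sum_i\langle c_iy_i^n,y_i^n\rangle=\int(y^n)^{\mathsf T}(S+\Gamma)y^n\,dx+o(1).\tag{10}$$

The right side converges to $\int\operatorname{tr}((S+\Gamma)G)\,d\nu$. The integrand is at most $-\eta$, $\nu$-almost everywhere. On $M\cap\mathcal H$ this follows from Lemma 3. On $M\setminus\mathcal H$ it follows from $G\ge0$ and $\operatorname{tr}G=1$.

For the left side, note that $\|s-\Theta\|\le\max(|s|,|s-1|)\le s_*$. Apply (F2) to $B_i\chi$, where $0\le\chi\le1$ equals $1$ near $M$, and let the support of $\chi$ shrink to $M$. Since $(1-\chi)y^n\to0$, this gives
$$\limsup_n\|B_iy_i^n\|\le L\,\nu_{ii}(N)^{1/2}.$$
The lower limit of the left side of (10) is therefore at least $-s_*L-dL/2-c_Q$. This contradicts (5), and proves (6). ∎

## 5. Proofs of Theorems A and B and Corollary D

**Proof of Theorem B.** Apply Proposition 4 with $g=0$ and $\eta=\gamma$, using (3). ∎

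**Proof of Theorem A.** Put $Z=M\setminus\mathcal H$. We first construct a smooth function $g_0$ with $\bar vg_0\le-1$ on $Z$. If $Z$ is empty, take $g_0=0$.

Otherwise choose a smooth $\psi\ge0$ whose zero set is exactly $Z$. By (E) and compactness, there is $T>0$ such that $\int_0^T\psi(\bar\varphi^tx)\,dt>0$ for all $x\in Z$. Multiply $\psi$ by a constant so that this integral is at least $T$ on $Z$. Define
$$g_0(x)=-\frac1T\int_0^T(T-t)\,\psi(\bar\varphi^tx)\,dt .$$
Integration by parts gives
$$\bar vg_0=\psi-\frac1T\int_0^T\psi\circ\bar\varphi^t\,dt\le-1\quad\text{on }Z.$$
Below we use only the weaker bound $\bar vg_0\le-\frac12$.

Put
$$\Gamma_0=\operatorname{diag}(v_ig_0),\qquad b=\max\big(1,\sup_M\|\Gamma_0\|\big),\qquad\theta=\frac{\gamma}{16b^2}.$$
By (3), on $M$ we have
$$\operatorname{top}_0(S+\theta\Gamma_0)\le-\gamma+\theta b\le-\theta/4 .\tag{11}$$

Now fix $x\in Z$ and let $e=\sqrt{\pi(x)}$. This is a unit vector with $e^{\mathsf T}\Gamma_0e=\bar vg_0\le-\frac12$. By (3) and Cauchy interlacing, the second largest eigenvalue of $S$ is at most $-\gamma$.

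Let $y$ be a unit vector whose component orthogonal to $e$ has length $\beta$. Then $y^{\mathsf T}Sy\le-\gamma\beta^2$ and $y^{\mathsf T}\Gamma_0y\le e^{\mathsf T}\Gamma_0e+4b\beta$. Hence, on $Z$,
$$\operatorname{top}(S+\theta\Gamma_0)\le\sup_{\beta\ge0}\Big(-\frac\theta2+4\theta b\beta-\gamma\beta^2\Big)=-\frac\theta2+\frac{4\theta^2b^2}\gamma=-\frac\theta4 .\tag{12}$$

Replacing $Q$ by $\lambda Q$ replaces $S$ by $\lambda S$, and leaves $\pi$ and $c_Q$ unchanged. By (11) and (12), Proposition 4 applies with $g=\lambda\theta g_0$ and $\eta=\lambda\theta/4$ as soon as
$$\lambda>\frac{64b^2}\gamma\big((k+d)L+c_Q\big).\tag{13}$$
This holds for $\lambda\ge C(k+1)$, with $C$ independent of $k$.

If $Q'$ is close to $Q$ in the sense of the theorem, its averaged field satisfies $\bar v'g_0\le-\frac12$ on $Z$, with the same $g_0$. The constants $\gamma$ and $c_Q$ vary continuously. So (13) gives a locally uniform $C$. ∎

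**Proof of Corollary D.** For analytic fields, the rank of the generated Lie algebra is constant along each flow, by the Hermann–Nagano theorem [11, Chapter 2]. Hence statements 1 and 2 are equivalent. Theorem A shows that 1 implies 3, and clearly 3 implies 4.

Suppose 1 fails. Then $M\setminus\mathcal H$ is nonempty, compact and forward invariant. By the Krylov–Bogolyubov argument it carries a stationary measure for every $\lambda>0$. It lies in a proper analytic subset of the connected manifold $N$, so it has volume zero. Thus 4 fails. ∎

## 6. Proof of Theorem C

**Lemma 5.** *Let $\Omega\subset\mathbb R^l$ be open, let $F:\Omega\to N$ be smooth, and let $\Sigma\subset\Omega$ be measurable. Let $Y,Y'$ be smooth vector fields whose values at $F(t)$ lie in $\operatorname{im}dF(t)$ for all $t\in\Sigma$. Then, for almost every $t\in\Sigma$, the same holds for every iterated bracket of $Y$ and $Y'$.*

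*Proof.* By induction it suffices to treat $[Y,Y']$. After splitting $\Sigma$ into countably many pieces and shrinking $\Omega$, we may assume that $F$ takes values in one chart. We may also assume that a fixed, possibly empty, set of columns of $dF$ is independent on $\Omega$ and spans $\operatorname{im}dF$ at the points of $\Sigma$.

Project $Y\circ F$ and $Y'\circ F$ orthogonally onto the span of these columns. This gives smooth vector fields $\tilde Y,\tilde Y'$ on $\Omega$ such that the smooth functions $dF\,\tilde Y-Y\circ F$ and $dF\,\tilde Y'-Y'\circ F$ vanish on $\Sigma$. By (F4), their derivatives vanish almost everywhere on $\Sigma$. At such points,
$$dF\,[\tilde Y,\tilde Y']=\tilde Y(Y'\circ F)-\tilde Y'(Y\circ F)=[Y,Y']\circ F .$$
∎

We now prove Theorem C in four steps.

*Step 1: a fixed-point equation.* Since $q_i>\kappa_i(k)$, there are $\tau>0$ and $r<1$ such that
$$e^{-q_i\tau}\,\|(D\varphi_i^\tau)^{-1}\|^j/J_i^\tau<r\quad\text{on }M,\qquad 0\le j\le k,\ \ 1\le i\le m .\tag{14}$$
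For $j=k$ this follows from the definition of $\kappa_i(k)$. Where $\|(D\varphi_i^\tau)^{-1}\|\ge1$, the cases $j<k$ follow from the case $j=k$. Elsewhere $J_i^\tau\ge1$, so the left side is at most $e^{-q_i\tau}<1$.

Choose a smooth $V\ge0$ whose zero set is exactly $M$, and put
$$a_i^t(x)=\exp\Big(-q_it-\int_0^tV(\varphi_i^sx)\,ds\Big).$$
Inequality (14) persists on an open neighbourhood of $M$. Outside this neighbourhood, $\int_0^\tau V\circ\varphi_i^s\,ds$ has a positive lower bound. After multiplying $V$ by a large constant, we therefore have
$$a_i^\tau\,\|(D\varphi_i^\tau)^{-1}\|^j/J_i^\tau<r\quad\text{on all of }N,\qquad0\le j\le k .\tag{15}$$

Let $O\supset M$ be the open set on which all the pairs in the theorem are bracket generating. Choose $\chi\in C_c^\infty(O;[0,1])$ with $\chi=1$ on $M$. On finite signed measures define
$$W_i^t\omega=(\varphi_i^t)_*(a_i^t\omega),\qquad R_i=\int_0^\infty W_i^t\,dt,\qquad(\mathcal K\omega)_i=\sum_{j\ne i}q_{ji}R_i(\chi\omega_j).$$
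Each $W_i^t$ is a semigroup. The operator $\mathcal K$ is bounded in total variation and preserves $L^1$.

Since $\mu$ is supported in $M$, equation (1) can be written as
$$\operatorname{div}(v_i\mu_i)+(q_i+V)\mu_i=\sum_{j\ne i}q_{ji}\chi\mu_j .$$
For smooth $f$, the function $f_t=a_i^t\cdot(f\circ\varphi_i^t)$ solves $\partial_tf_t=(v_i-q_i-V)f_t$. Testing the equation against $f_t$ and integrating over $t>0$ gives $\mu=\mathcal K\mu$.

*Step 2: Sobolev bounds.* On densities, $W_i^\tau f=(a_i^\tau f/J_i^\tau)\circ\varphi_i^{-\tau}$. The chain rule and a change of variables give
$$\|\nabla^jW_i^\tau f\|_{L^p}\le r_{j,p}\|\nabla^jf\|_{L^p}+C\sum_{l<j}\|\nabla^lf\|_{L^p},$$
where
$$r_{j,p}=\max_i\sup_N\ a_i^\tau\,\|(D\varphi_i^\tau)^{-1}\|^j\,(J_i^\tau)^{1/p-1}.$$
Use the equivalent norms $\sum_{l\le j}\beta^l\|\nabla^lf\|_{L^p}$ and let $\beta\downarrow0$. This shows that the spectral radius of $W_i^\tau$ on $W^{j,p}$ is at most $\max_{l\le j}r_{l,p}$.

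By (15), there are $p_0>1$, $r_1<1$ and $C_1<\infty$ with the following property. For every finite $p\ge p_0$, this spectral radius is at most $r_1$ when $j\le k$, and at most $C_1$ when $j=k+1$.

Choose $\delta\in(0,\frac12)$ with $r_1^{1-2\delta}C_1^{2\delta}<1$. Then fix $p>\max(p_0,d/\delta)$. Interpolating the powers of $W_i^\tau$ by (F3), we see that its spectral radius on $H^{k+2\delta,p}$ is less than one.

Thus $W_i^t$ decays exponentially on $L^p$, $L^{2p}$ and $H^{k+2\delta,p}$. Consequently $\mathcal K$ is bounded on these three spaces.

*Step 3: almost every history is nondegenerate.* Put $n=d+1$. Each entry of $\mathcal K^n$ is a finite linear combination of operators $R_{i_n}\chi\cdots R_{i_1}\chi$ with $i_l\ne i_{l+1}$ and $q_{i_li_{l+1}}>0$. Such an operator is the adjoint of
$$Tf(x)=\int_{(0,\infty)^n}\ \prod_{l=1}^n\chi(x_{l-1})\,a_{i_l}^{t_l}(x_{l-1})\ f(x_n)\,dt,\qquad x_0=x,\quad x_l=\varphi_{i_l}^{t_l}(x_{l-1}).$$
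The amplitude is bounded by the integrable function $\exp(-\sum_lq_{i_l}t_l)$.

Fix $x$, and let $E_l$ be the image of the differential of $(t_1,\dots,t_l)\mapsto x_l$. For $1\le l<n$,
$$v_{i_l}(x_l)\in E_l,\qquad E_{l+1}=D\varphi_{i_{l+1}}^{t_{l+1}}\big(E_l+\mathbb Rv_{i_{l+1}}(x_l)\big).$$
Consider the set of $(t_1,\dots,t_l)$ for which $x_l\in O$, $\dim E_l<d$ and $v_{i_{l+1}}(x_l)\in E_l$. By Lemma 5, almost everywhere on this set $E_l$ contains all brackets of $v_{i_l}$ and $v_{i_{l+1}}$. This pair is bracket generating on $O$, so the set is null.

Hence, for almost every $t$ at which the amplitude is nonzero,
$$\dim E_{l+1}\ge\min(d,\dim E_l+1),\qquad l=1,\dots,d .$$
So $\dim E_n=d$. By Lemma 1(a), $\mathcal K^n$ is a norm limit, as an operator on measures, of operators with smooth kernels.

*Step 4: conclusion.* Let $\Pi_\varepsilon=e^{\varepsilon\Delta}$ and $\mathcal E_\varepsilon=(1-\Pi_\varepsilon)\mathcal K^n$. The heat operators $\Pi_\varepsilon$ are contractions on measures and on all the spaces of Step 2.

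If $\mathcal S$ has a smooth kernel, then $(1-\Pi_\varepsilon)\mathcal S\to0$ in norm on measures as $\varepsilon\to0$. By Step 3, $\mathcal E_\varepsilon\to0$ in norm on measures, and hence on $L^1$.

By Step 2, $\mathcal E_\varepsilon$ is uniformly bounded on $L^{2p}$ and on $H^{k+2\delta,p}$. Riesz–Thorin interpolation gives $\mathcal E_\varepsilon\to0$ in norm on $L^p$. Interpolation between $L^p$ and $H^{k+2\delta,p}$ then gives the same on $H^{k+\delta,p}$.

Fix $\varepsilon$ so that $\mathcal E_\varepsilon$ has norm less than one both on measures and on $H^{k+\delta,p}$. From $\mu=\mathcal K^n\mu$ we get $\mu=\Pi_\varepsilon\mu+\mathcal E_\varepsilon\mu$, so
$$\mu=\sum_{j\ge0}\mathcal E_\varepsilon^j\,\Pi_\varepsilon\mu .$$
Since $\Pi_\varepsilon\mu$ is smooth, the series also converges in $H^{k+\delta,p}$. This space embeds in $C^k$ because $\delta>d/p$. ∎

## 7. Optimality

### 7.1 The thresholds

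We use the $d$-dimensional version of the model of [3]. Let $A=\operatorname{diag}(\alpha_1,\dots,\alpha_d)$ with $\alpha_1>\dots>\alpha_d>0$, and let $\mathbf 1=(1,\dots,1)$. Take constant rates and
$$v_1=-Ax,\qquad v_2=-A(x-\mathbf 1),\qquad M=[0,1]^d .$$
The Lie algebra contains the independent constant fields $A\mathbf 1,\dots,A^d\mathbf 1$, so $\mathcal H=\mathbb R^d$. Here $L=\alpha_1$, $\gamma=\min(q_1,q_2)$ and $\kappa_i(k)=\operatorname{tr}A+k\alpha_1$.

**Proposition 6.** *The stationary measure is $C^k$ if and only if $\min(q_1,q_2)>\operatorname{tr}A+k\alpha_1$.*

*Proof.* Sufficiency was proved in [5], and is a case of Theorem C. For necessity we refine the mass argument of [3].

A $C^k$ density of $\mu_1$ vanishes on $\{x_1<0\}$, so it is $o(x_1^k)$ uniformly as $x_1\downarrow0$. Hence
$$\mu_1(e^{-tA}M)=o\big(e^{-t(\operatorname{tr}A+k\alpha_1)}\big)\qquad\text{as }t\to\infty .$$
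On the other hand, the paths that remain in state $1$ for time $t$ give $\mu_1(e^{-tA}M)\ge e^{-q_1t}\mu_1(M)$, and $\mu_1(M)>0$. Thus $q_1>\operatorname{tr}A+k\alpha_1$. The symmetry $x\mapsto\mathbf 1-x$ gives the same bound for $q_2$. ∎

Therefore the linear growth in Theorem A is necessary, and Theorem C fails at equality. Letting all $\alpha_j$ approach $\alpha_1$ shows that the factor $k+d$ in Theorem B cannot be lowered for any $k$ or $d$.

### 7.2 Condition (E) cannot be dropped

Let $c:\mathbb R\to[0,1]$ be smooth, with $c=0$ on $(-\infty,\frac34]$ and $c'(1)\ne0$. On $M=[0,1]^2$, switch at rate $\lambda$ in both directions between
$$v_i(x,y)=\big(i-x,\ -y+i\,c(x)\big),\qquad i=0,1 .$$
The point $(1,c(1))$ attracts every orbit of $v_1$, so it is accessible. It lies in $\mathcal H$, because $w=v_1-v_0=(1,c)$ satisfies $[v_0,w]=w-(0,xc')$. By [1, 6], the stationary measure is unique and absolutely continuous.

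Condition (E) fails at the equilibrium $(\frac12,0)$ of $\bar v$. We show that the density is unbounded for all large $\lambda$.

If $I_t$ is the current state, then
$$x_t=\tfrac12+e^{-t}(x_0-\tfrac12)+\xi_t,\qquad\xi_t=\int_0^te^{s-t}(I_s-\tfrac12)\,ds .$$
By the ergodic theorem for the two-state chain, $\sup_{t\le1}|\xi_t|\to0$ in probability as $\lambda\to\infty$. So for all large $\lambda$, the event $\sup_{t\le1}|\xi_t|\le\frac1{16}$ has probability at least $e^{-1/2}$ from either initial state.

If $x_0\le\frac58$, then on this event $x_t<\frac34$ for all $t\le1$. Moreover $x_1\le\frac58$ and $y_1=e^{-1}y_0$. Stationarity and the Markov property give
$$\mu\{y\le e^{-n}\}\ge e^{-n/2}\,\mu\{x\le\tfrac58\},\qquad n\ge1 .$$
The last factor is positive, since one unit of time in state $0$ brings $x$ below $\frac58$. A bounded density would make the left side $O(e^{-n})$, which is a contradiction.
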